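\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage[round]{natbib}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\cK{\mathcal{K}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dive}{div}
\newcommand{\dH}{\delta_H}

\title{Convex bodies determined by finitely many moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a convex body in the plane is determined among all convex bodies by finitely many of its geometric moments if and only if it is semialgebraic. This follows from a representation theorem: the moments up to order $N$ of any planar convex body are also the moments of a convex body that is bounded by finitely many segments and finitely many arcs of one algebraic curve of degree at most $N$. For strictly convex bodies, the characterization holds in every dimension. For general convex bodies, it fails in every dimension $n\geq 3$. There we construct a convex body that is determined by finitely many moments although its boundary lies in no algebraic hypersurface.
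\end{abstract}

\section{Introduction}

The \emph{geometric moments} of a compact set $K\subset\R^n$ are the numbers
\[
\mu_\alpha(K)=\int_K x^\alpha\,dx,\qquad \alpha\in\N_0^n,
\]
and $|\alpha|=\alpha_1+\dots+\alpha_n$ is the order of $\mu_\alpha(K)$. We call a convex body \emph{finitely determined} if, for some $N$, no other convex body has the same moments up to order $N$.

In tomography, signal processing and potential theory only finitely many moments of a shape can be measured, see \cite{Golub}. Much work has therefore gone into finding shapes that can be recovered exactly from such data. Inversion methods are available for polygons \citep{Milanfar}, for convex polytopes \citep{Gravin} and for quadrature domains \citep{Gustafsson}. \cite{LP} showed how a polynomial that vanishes on an algebraic boundary is obtained from finitely many moments, and their argument implies that every semialgebraic convex body is finitely determined.

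For two related problems the finitely determined objects are known completely. Among measurable functions with values in $[0,1]$ on a compact set $C$, they are the indicator functions of the sets $C\cap\{p\geq0\}$, where $p$ is a polynomial, see \cite{Krein} and \cite{Putinar98,Putinar20}. If the geometric moments are replaced by the moments of the surface area measure, then the convex bodies determined up to translation are the polytopes, see \cite{KK} and \cite{Kousholt}. In both problems the data depend linearly on an object that ranges over a convex set. The indicator functions of convex bodies do not form a convex set, and for their moments only sufficient conditions seem to be known. \cite{KS} used the sets $C\cap\{p\geq 0\}$ to prove that the finitely determined convex bodies are dense, and they left open whether their sufficient condition is necessary \citep[Remark 3.3]{KS}.

In this paper we find the necessary and sufficient condition in the plane, and we show that the plane is exceptional.

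Let $K$ be any convex body in $\R^2$ and let $N\in\N$. We prove that, arbitrarily close to $K$, there is a convex body with the same moments up to order $N$ whose boundary consists of finitely many segments and finitely many arcs of one algebraic curve of degree at most $N$, see Theorem~\ref{ThmRepr}. For convex bodies, this result plays the role that the theorem of \cite{Tchakaloff} on finitely supported representing measures plays for measures. It implies that a planar convex body is finitely determined if and only if it is semialgebraic, see Theorem~\ref{ThmPlane}.

A first order argument shows that the curved part of the boundary of a finitely determined planar body is algebraic. It does not exclude infinitely many edges, and this is the main difficulty. An infinite accumulation of switching points does occur in optimal control problems with polynomial data, as in the example of \cite{Fuller}. In shape optimization among convex sets, it has been excluded under a concavity assumption on the functional, see \cite{LN}. No such assumption is available here, since the relevant polynomial is an unknown multiplier that may vanish to high order at the vertices. We use semialgebraic geometry to place the chains of edges in families along which they can slide. Sliding a chain and cutting off two corners gives a perturbation whose leading terms can be computed to every order. Perturbations at widely separated scales are then combined to produce any small change of the moments.

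In arbitrary dimension, the first order argument suffices for strictly convex bodies. Such a body is finitely determined if and only if it is semialgebraic, see Theorem~\ref{ThmStrict}, and as a consequence the finitely determined convex bodies form a meagre set. Without strict convexity, the characterization is false for every $n\geq3$, see Theorem~\ref{ThmCounter}. The counterexample is a perturbed cylinder whose lateral surface is ruled. The moments force the rulings to satisfy a differential equation, and the solution of this equation is transcendental.

Section~\ref{SecPrelim} fixes the notation. Section~\ref{SecGeneral} contains the results that hold in all dimensions, and Section~\ref{SecPlane} treats the plane. The counterexample is constructed in Section~\ref{SecCounter}. One computation is deferred to the Appendix.

\section{Notation and preliminaries}\label{SecPrelim}

We use \cite{Schneider} as a reference for convex geometry. Let $\cK^n$ be the set of convex bodies in $\R^n$, that is, of compact convex sets with interior points, and let $\dH$ be the Hausdorff metric. We write $\Pi_N$ for the space of real polynomials on $\R^n$ of degree at most $N$. The moments of $K$ up to order $N$ are collected in the functional
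\[
\mu^N(K)\in\Pi_N^*,\qquad \mu^N(K)q=\int_K q(x)\,dx.
\]
The relation $\mu^N(K)=\mu^N(L)$ is preserved when an invertible affine map is applied to both bodies. A convex body is determined by the sequence of all its moments, by the Weierstrass approximation theorem.

If $0\in\intr K$, then $g_K(x)=\min\{t\geq0:x\in tK\}$ is the gauge function of $K$. Let $\omega_K$ be the measure on $\partial K$ whose density with respect to surface area is $\langle\xi,n_K(\xi)\rangle>0$, where $n_K$ is the outer unit normal. If also $0\in\intr L$, then
\begin{equation}\label{Radial}
\int_L q\,dx=\int_{\partial K}\Phi_q(\xi,g_L(\xi))\,d\omega_K(\xi),\qquad \Phi_q(\xi,t):=\int_0^{1/t}q(r\xi)r^{n-1}\,dr.
\end{equation}
Note that $\partial_t\Phi_q(\xi,t)=-t^{-n-1}q(\xi/t)$.

A set is \emph{semialgebraic} if it is a finite Boolean combination of sets $\{g\geq0\}$ with polynomials $g$. A convex body is semialgebraic if and only if its boundary lies in the zero set of a nonzero polynomial $g$. In that case it is the closure of a union of components of $\{g\neq0\}$. Manifolds and maps that are both semialgebraic and real analytic are called \emph{Nash}. Sets defined by first order formulas from semialgebraic sets are semialgebraic. We also use the following facts, see \citet[Chapters 2 and 9]{BCR} and \citet[Chapters 3 and 6]{vdD}.
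\begin{enumerate}[(S1)]
\item A semialgebraic set is a finite disjoint union of connected Nash manifolds, which can be chosen such that a given semialgebraic map is Nash on each of them. A semialgebraic subset of a Nash manifold $Z$ has interior points in $Z$ or has smaller dimension than $Z$.
\item A semialgebraic function on $(0,\delta)$ is analytic and of constant sign on some interval $(0,\delta')$. In particular, if it is positive and tends to $0$ at $0$, then its derivative is positive near $0$.
\item A semialgebraic family of nonempty sets has a semialgebraic selection. A point in the closure of a semialgebraic set is the limit of a semialgebraic curve in that set.
\end{enumerate}

Equations for moments will be solved with the following form of Brouwer's theorem.

\begin{lem}\label{LemBrouwer}
If $\Psi:[-1,1]^D\to\R^D$ is continuous and $\|\Psi(y)-y\|_\infty\leq3/4$ for all $y$, then the image of $\Psi$ contains $[-1/4,1/4]^D$.
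\end{lem}
\begin{proof}
For $v\in[-1/4,1/4]^D$, the map $y\mapsto y-\Psi(y)+v$ sends $[-1,1]^D$ into itself and hence has a fixed point.
\end{proof}

\section{Uniqueness results in arbitrary dimension}\label{SecGeneral}

In this section, we first record two sufficient conditions for finite determination. We then derive a necessary condition, which is decisive for strictly convex bodies.

\subsection{Consequences of results from \cite{LP} and \cite{KS}}

The first proposition is essentially contained in \citet[Section 2]{LP}, where the use of the divergence theorem below appears.

\begin{prop}\label{PropSuff}
Every semialgebraic convex body is finitely determined.
\end{prop}
\begin{proof}
Let $g\neq0$ be a polynomial of degree $d$ that vanishes on $\partial K$, and place the centroid of $K$ at the origin. If $\mu^{2d}(L)=\mu^{2d}(K)$, then $L$ has the same centroid, so $0\in\intr L$, and
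\[
\int_{\partial L}g^2\,d\omega_L=\int_L\dive(g^2x)\,dx=\int_K\dive(g^2x)\,dx=\int_{\partial K}g^2\,d\omega_K=0.
\]
Thus $g$ vanishes on $\partial L$. Since $\{g\neq0\}$ has finitely many components, there are only finitely many such bodies $L$. Each of them other than $K$ differs from $K$ in some moment.
\end{proof}

\begin{lem}\label{LemLocal}
If $K$ is an isolated point of $\{L\in\cK^n:\mu^N(L)=\mu^N(K)\}$ for some $N$, then $K$ is finitely determined.
\end{lem}
\begin{proof}
Otherwise there are bodies $L_j\neq K$ with $\mu^j(L_j)=\mu^j(K)$ for all $j\geq2$. The moments up to order $2$ determine the centroid and bound the circumradius of a convex body \citep[Section 3.2]{KS}. By Blaschke's selection theorem, a subsequence of $(L_j)$ converges. The limit has all its moments in common with $K$, so it is $K$. This contradicts the assumption.
\end{proof}

\subsection{A necessary condition}

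Let $0\in\intr K$. We say that $K$ is \emph{stationary} for a polynomial $p$ if
\begin{equation}\label{Stat}
\int_{\partial K}p(\xi)\,(g_L(\xi)-1)\,d\omega_K(\xi)\leq0\quad\text{for all }L\in\cK^n\text{ with }0\in\intr L.
\end{equation}
By \eqref{Radial}, this is the first order condition for $K$ to minimize $L\mapsto\int_Lp\,dx$. The next lemma is a version of the usual alternative between the existence of a multiplier and local surjectivity, compare \cite{Robinson}.

\begin{lem}\label{LemAlt}
Let $K\in\cK^n$ with $0\in\intr K$. If $K$ is not stationary for any nonzero $p\in\Pi_N$, then $K$ is a limit of polytopes $L$ with $\mu^N(L)=\mu^N(K)$.
\end{lem}
\begin{proof}
Define $w(L)\in\Pi_N^*$ by $w(L)q=-\int_{\partial K}q\,(g_L-1)\,d\omega_K$. Convex combinations of gauge functions are gauge functions, so the set of all $w(L)$ is convex. It contains $w(K)=0$, and by assumption it has no supporting hyperplane there. Identify $\Pi_N^*$ with $\R^D$. Then there are $c>0$ and bodies $L_k^\pm$ with $w(L_k^\pm)=\pm ce_k$ for $1\leq k\leq D$. For $y\in[-1,1]^D$ and $0<t<1/D$, let $K_{t,y}$ be the body with gauge function
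\[
g_K+t\sum_{k=1}^D\Big(\max\{y_k,0\}(g_{L_k^+}-g_K)+\max\{-y_k,0\}(g_{L_k^-}-g_K)\Big).
\]
By \eqref{Radial}, we have $\mu^N(K_{t,y})-\mu^N(K)=tcy+O(t^2)$ uniformly in $y$. Fix a small $t$ for which the error is at most $tc/2$ in the maximum norm. In the definition of $K_{t,y}$, now replace $K$ and all $L_k^\pm$ by polytopes so close to them that the error is at most $3tc/4$. All the resulting bodies are polytopes, and by Lemma~\ref{LemBrouwer} one of them has the moments $\mu^N(K)$. It is as close to $K$ as we wish.
\end{proof}

\begin{lem}\label{LemStrict}
If $K$ is stationary for $p$, then $p$ vanishes at every point $\xi_0\in\partial K$ that belongs to no segment in $\partial K$.
\end{lem}
\begin{proof}
Let $u$ be an outer normal at $\xi_0$ and $L=\{x\in K:\langle x,u\rangle\leq\langle\xi_0,u\rangle-\eta\}$. On $\partial K$ we have $g_L\geq1$, with strict inequality on a nonempty open cap that shrinks to $\xi_0$ as $\eta\to0$. So \eqref{Stat} gives $p(\xi_0)\leq0$.

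Next let $L=\conv(K\cup\{(1+\eta)\xi_0\})$. Then $g_L\leq1$ on $\partial K$ and $g_L(\xi_0)<1$. If $g_L(\xi)<1$, then every supporting hyperplane of $K$ at $\xi$ separates $(1+\eta)\xi_0$ from $K$. A limit of such points $\xi$ for $\eta\to0$ lies in a supporting hyperplane through $\xi_0$, and so it equals $\xi_0$. Hence \eqref{Stat} gives $p(\xi_0)\geq0$.
\end{proof}

\subsection{Consequences for strictly convex bodies}

\begin{thm}\label{ThmStrict}
Let $K\in\cK^n$ be strictly convex and let $N\in\N$. Then $\partial K$ lies in the zero set of a nonzero polynomial of degree at most $N$, or $K$ is a limit of polytopes with the same moments as $K$ up to order $N$. In particular, $K$ is finitely determined if and only if it is semialgebraic.
\end{thm}
\begin{proof}
Combine Lemmas~\ref{LemAlt} and \ref{LemStrict} with Proposition~\ref{PropSuff}.
\end{proof}

\begin{cor}
For $n\geq2$, the finitely determined convex bodies form a meagre subset of $\cK^n$.
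\end{cor}
\begin{proof}
The bodies that are not strictly convex form a meagre set, see \citet[Section 2.7]{Schneider}. The bodies whose boundary lies in the zero set of a nonzero element of $\Pi_N$ form a closed set. It is nowhere dense, since it contains no polytope with more than $N$ facets.
\end{proof}

\section{Uniqueness results in the plane}\label{SecPlane}

Throughout this section $n=2$ and $N\in\N$ is fixed. An \emph{edge} of $K$ is a maximal nondegenerate segment in $\partial K$. A \emph{chain} is a finite sequence of consecutive edges. An extreme point of $K$ is isolated among the extreme points if and only if it is a common endpoint of two edges.

The proof of the representation theorem goes as follows. By Lemma~\ref{LemAlt}, we may assume that $K$ is stationary for some nonzero $p\in\Pi_N$. Then $\partial K$ consists of edges and of points of the curve $\{p=0\}$, and we have to reduce the number of edges to a finite one. If $K$ has infinitely many disjoint chains of $7N$ edges, we show that perturbations of finitely many of them produce every small change of the moments. We can then replace $K$ by a polygon. Otherwise the edges come in short groups that are separated by algebraic arcs. In this case we delete all but finitely many groups and compensate by moving some of the others.

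\subsection{Edges of stationary bodies}

The multiplier $\Lambda$ in the following proof is the one used by \cite{LN} for the convexity constraint.

\begin{lem}\label{LemEdges}
Let $K\in\cK^2$ be stationary for a nonzero $p\in\Pi_N$.
\begin{enumerate}[(i)]
\item The polynomial $p$ vanishes at every nonisolated extreme point of $K$.
\item On every edge of $K$, with at most $N$ exceptions, $p$ is not identically zero and changes sign at least twice in the relative interior.
\end{enumerate}
\end{lem}
\begin{proof}
Put $e_\vartheta=(\cos\vartheta,\sin\vartheta)$, $g(\vartheta)=g_K(e_\vartheta)$ and $f=p(e_\vartheta/g)g^{-3}$. Since $d\omega_K=g^{-2}d\vartheta$, condition \eqref{Stat} reads $\int f\,(g_L(e_\vartheta)-g)\,d\vartheta\leq0$. Dilates of $K$ give $\int fg=0$. Hence $\int fh\leq0$ whenever $h$ is the restriction of a sublinear function to the circle. In particular, $f$ is orthogonal to $\cos$ and $\sin$, so $\Lambda''+\Lambda=-f$ has a periodic solution of class $C^2$.

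The distributions $h''+h$ with $h$ sublinear are exactly the nonnegative measures $\sigma$ with $\int e_\vartheta\,d\sigma=0$. Thus $\int\Lambda\,d\sigma\geq0$ for all these measures, with equality for $\sigma_K:=g''+g$. It follows that the convex hull of the curve $(e_\vartheta,\Lambda(\vartheta))$ in $\R^3$ meets the vertical axis only at nonnegative heights. A supporting plane at the lowest such point gives $w\in\R^2$ with $\Lambda(\vartheta)\geq\langle w,e_\vartheta\rangle$. After subtracting this function, we have $\Lambda\geq0$. Then $\Lambda=\Lambda'=0$ on the support $S$ of $\sigma_K$, which is the set of directions of extreme points of $K$.

At a nonisolated point of $S$ we also have $\Lambda''=0$, which proves (i). An edge corresponds to a gap $(\vartheta_1,\vartheta_2)$ of $S$, and integration by parts gives $\int_{\vartheta_1}^{\vartheta_2}f(\vartheta)\langle w,e_\vartheta\rangle\,d\vartheta=0$ for all $w\in\R^2$. This means that $p$ is orthogonal to all affine functions on the edge. So it vanishes there identically or changes sign at least twice. The first possibility occurs for at most $N$ edges, since $p$ has at most $N$ linear factors.
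\end{proof}

We will work near a boundary point at which edges accumulate from one side. After an affine map, the point is the origin, $K$ is near the origin the epigraph of a convex function $u$ on $(-\delta,\delta)$ with $u(0)=u'(0+)=0$, and the edges accumulate from the side $x>0$. We call these \emph{adapted coordinates}. All slopes of $u$ on $(0,\delta)$ are positive. For small $\delta$, the zero set of $p$ in $(0,\delta)\times\R$ is the disjoint union of the graphs of at most $N$ Nash functions, the \emph{branches} of $p$. By (S2), we may assume that each branch is either strictly convex or concave. For $q\in\Pi_N$ we write $Q(x,y)=\int_0^yq(x,t)\,dt$. A local change of $u$ changes $\int_Kq$ by the negative of the change of $\int Q(x,u(x))\,dx$.

\subsection{Sums of homogeneous perturbations}

The next lemma makes no use of convexity. It combines small perturbations that act on different moments at different orders, and it requires no uniformity in the index $i$.

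\begin{lem}\label{LemSum}
Let $F=\bigoplus_{\nu\geq1}F_\nu$ be a finite-dimensional space of continuous functions on $\R^3$, where the elements of $F_\nu$ are positively homogeneous of degree $\nu$. Assume that every nonzero element of $F$ takes both signs. Let $P=\bigoplus_{\nu\geq1}P_\nu$ be a finite-dimensional vector space. For $i\in\N$, let $\Delta_i$ be a continuous map from a neighbourhood of $0\in\R^3$ to $P^*$ such that
\[
\Delta_i(\theta)q=(S_iq)(\theta)+o(|\theta|^\nu),\qquad q\in P_\nu,
\]
with linear maps $S_i:P_\nu\to F_\nu$. Assume that, for each nonzero $q\in P_\nu$, we have $S_iq=0$ for only finitely many $i$.

Then there is a finite set $I\subset\N$ such that $\{\sum_{i\in I}\Delta_i(\theta_i):\theta_i\in O\}$ is a neighbourhood of $0\in P^*$ for every sufficiently small neighbourhood $O$ of $0\in\R^3$.
\end{lem}
\begin{proof}
\emph{Step 1: Separation of scales.} We claim that, after passing to a subsequence of the indices, there are a decomposition $P=P^1\oplus\dots\oplus P^r$ with $P^h=\bigoplus_\nu P^h_\nu$ and $P^h_\nu\subset P_\nu$, numbers $\rho_h(i)>0$ and injective linear maps $S^h:P^h\to F$ such that, as $i\to\infty$,
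\begin{equation}\label{Scales}
\frac{\rho_h(i)}{\rho_{h+1}(i)}\to0\qquad\text{and}\qquad\rho_h(i)^{-\nu}S_iq\to S^hq\quad\text{for }q\in P_\nu^h.
\end{equation}
Fix $\nu$ with $P_\nu\neq\{0\}$, and let $c_i$ be the operator norm of $S_i$ on $P_\nu$. It is positive for large $i$, and along a subsequence $S_i/c_i$ converges to a map $S\neq0$. Split off a complement of $\ker S$ and assign to it the scale $c_i^{1/\nu}$. On $\ker S$ the norm of $S_i$ is $o(c_i)$, and we repeat the procedure there until $P_\nu$ is exhausted. Do this for all $\nu$. Pass to a further subsequence along which the ratio of any two scales converges in $[0,\infty]$. Collect in one space $P^h$ those pieces whose scales have ratios with finite positive limits, and let $\rho_h(i)$ be one of these scales. Two pieces of the same degree are never collected together, so $S^h$ is injective. Ordering the spaces by growth proves the claim.

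\emph{Step 2: One scale.} Fix $h$ and a basis $q_1,\dots,q_D$ of $P^h$ that consists of elements of the spaces $P_\nu^h$. Put $f=(S^hq_1,\dots,S^hq_D):\R^3\to\R^D$. Every nontrivial linear combination of the components of $f$ takes a positive value, so the positive hull of $f(\R^3)$ is $\R^D$. Hence there are $\eta_1,\dots,\eta_s\in\R^3$ and continuous functions $\lambda_j\geq0$ on $[-1,1]^D$ with $\sum_j\lambda_j(y)f(\eta_j)=y$. For $R>0$, consider the maps
\[
y\mapsto\min\big\{1,\max\{R\lambda_j(y)-l,0\}\big\}\,\eta_j,\qquad 1\leq j\leq s,\quad l\in\N_0,\quad l\leq R\max\lambda_j.
\]
For given $j$ and $y$, exactly $\lfloor R\lambda_j(y)\rfloor$ of them have the coefficient $1$, and all the others except at most one vanish. Also $f(0)=0$. So the sum of the values of $f$ at these maps differs from $Ry$ by a quantity that is bounded independently of $R$. For a large $R=R_h$, we have thus found finitely many continuous maps $\Theta^h_l:[-1,1]^D\to\R^3$, $1\leq l\leq M_h$, with
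\begin{equation}\label{OneScale}
\Big\|R_h^{-1}\sum_{l=1}^{M_h}f(\Theta^h_l(y))-y\Big\|_\infty\leq\frac14.
\end{equation}

\emph{Step 3: All scales.} We will choose disjoint sets $I_h$ of $M_h$ indices and numbers $t_h>0$. Let $y=(y^1,\dots,y^r)$ range over the cube whose coordinates $y_q$ are labelled by the basis vectors $q$ chosen in Step 2. For the $l$th element $i$ of $I_h$ put
\[
\theta_i=\varepsilon\,t_h\,\rho_h(i)^{-1}\Theta_l^h(y^h).
\]
For a basis vector $q\in P^h_\nu$ define $\Psi_\varepsilon(y)_q=R_h^{-1}(\varepsilon t_h)^{-\nu}\sum_i\Delta_i(\theta_i)q$, where the sum runs over $I:=I_1\cup\dots\cup I_r$. As $\varepsilon\to0$, this converges uniformly in $y$ to
\[
\Psi_0(y)_q=R_h^{-1}(\varepsilon t_h)^{-\nu}\sum_{i\in I}(S_iq)(\theta_i),
\]
which does not depend on $\varepsilon$. By \eqref{Scales} and \eqref{OneScale}, the contribution of $I_h$ differs from $y_q$ by at most $1/3$ if the elements of $I_h$ are large. An index $i\in I_{h'}$ with $h'\neq h$ contributes at most
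\begin{equation}\label{Cross}
C\left(\frac{t_{h'}\,\rho_h(i)}{t_h\,\rho_{h'}(i)}\right)^{\nu}
\end{equation}
in absolute value, where $C$ is independent of $i$ and of $t_1,\dots,t_r$.

Make the choices in the order $t_1,I_1,t_2,I_2,\dots$. If $h'<h$, then \eqref{Cross} is made small by taking $t_h$ large. If $h'>h$, it is made small by taking the elements of $I_{h'}$ large, because $\rho_h(i)/\rho_{h'}(i)\to0$. In this way we achieve $\|\Psi_0(y)-y\|_\infty\leq1/2$. For small $\varepsilon$, all $\theta_i$ lie in $O$ and Lemma~\ref{LemBrouwer} applies to $\Psi_\varepsilon$.
\end{proof}

\subsection{Long chains of edges}\label{SecLong}

In this subsection, $K$ is stationary for a nonzero $p\in\Pi_N$ and has infinitely many pairwise disjoint chains of $k:=7N$ edges. After passing to a subsequence, the chains converge to a boundary point from one side, and we use adapted coordinates at this point.

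By Lemma~\ref{LemEdges}, we may assume that $p$ takes both signs on every edge of these chains. So for each edge there is a branch $\beta$ such that $u-\beta$ takes both signs on it. In every chain, some branch serves for seven edges, and we may assume that it is the same branch $\beta$ for all chains. It is strictly convex, since otherwise $u-\beta$ would be convex and could not change sign so often.

We describe a chain by the vector $z\in\R^{3k+2}$ of its vertices $(x_r,y_r)$, $0\leq r\leq k$, and its slopes $m_r$, $1\leq r\leq k$. Put
\[
\ell_r(x)=y_r+m_r(x-x_r),\qquad u_z=\max_r\ell_r\quad\text{on }[x_0,x_k].
\]
Let $Y$ be the set of all $z$ such that
\[
0<x_0<\dots<x_k<\delta,\qquad0<m_1<\dots<m_k,\qquad\ell_r(x_{r-1})=y_{r-1}\quad(1\leq r\leq k),
\]
and such that $u_z-\beta$ has the signs $-,+,-,+,-,+,-$ at seven successive points of $[x_0,x_k]$. The set $Y$ is semialgebraic. Our chains give distinct points $z_i\in Y$ with $z_i\to0$.

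A velocity $\dot z$ at $z\in Y$ changes $\ell_r$ at the rate
\[
\varphi_r(x)=\dot y_r-m_r\dot x_r+\dot m_r(x-x_r).
\]
If $\dot z$ is tangent to a curve in $Y$, then also $\varphi_{r+1}(x_r)=\dot y_r-m_{r+1}\dot x_r$. We say that the vertex $r$, where $1\leq r\leq k-1$, \emph{slides} along $\dot z$ if $\varphi_r(x_r)>0>\varphi_{r+1}(x_r)$, that is, if
\begin{equation}\label{Slide}
m_r\dot x_r<\dot y_r<m_{r+1}\dot x_r.
\end{equation}
Then $\dot x_r>0$, and the vertex moves in the direction of a line that supports the chain only at this vertex.

\begin{lem}\label{LemCurve}
Let $s\mapsto z(s)$ be a semialgebraic curve in $Y$ with $z(s)\to0$ as $s\downarrow0$. For all small $s$, at least two vertices slide along $\dot z(s)$.
\end{lem}
\begin{proof}
By (S2), we have $\dot m_r>0$ for small $s$, so each $\varphi_r$ is strictly increasing. The set $\{u_z>\beta\}$ has at least three components whose closures lie in $(x_0,x_k)$. Let $(a_l,b_l)$, $l=1,2,3$, be the first three. Their endpoints are positive semialgebraic functions of $s$ that tend to $0$. So $\dot a_l,\dot b_l>0$ for small $s$.

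For small $s$, the point $a_l$ lies in $[x_{r-1},x_r)$ for a fixed $r$. Differentiation of $\ell_r(a_l)=\beta(a_l)$ gives $\varphi_r(a_l)=(\beta'(a_l)-m_r)\dot a_l$. The function $\ell_r-\beta$ is concave, vanishes at $a_l$ and is positive just to the right of $a_l$. Hence $m_r>\beta'(a_l)$ and $\varphi_r(a_l)<0$. In the same way, $\varphi_r(b_l)>0$ for the index $r$ with $b_l\in(x_{r-1},x_r]$.

Let $r_1\leq r_2$ be the indices that belong to $b_1$ and $a_2$. Since $b_1\leq a_2$ and all $\varphi_r$ increase, we have $r_1<r_2$ and $\varphi_{r_1}(x_{r_1})>0>\varphi_{r_2}(x_{r_2-1})$. Let $r\geq r_1$ be the smallest index with $\varphi_{r+1}(x_r)<0$. Then $r<r_2$, and either $r=r_1$ or $\varphi_r(x_{r-1})\geq0$. In both cases $\varphi_r(x_r)>0$. So the vertex $r$ slides, and $x_r\in[b_1,a_2]$. Likewise, there is a sliding vertex in $[b_2,a_3]$.
\end{proof}

\begin{lem}\label{LemField}
After passing to a subsequence of $(z_i)$, there are a connected Nash manifold $Z\subset Y$ containing all $z_i$, a Nash vector field $X$ on $Z$ and indices $j<j'$ with the following properties.
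\begin{enumerate}[(i)]
\item The vertices $j$ and $j'$ slide along $X(z)$ for every $z\in Z$.
\item A Nash function on $Z$ that vanishes at infinitely many $z_i$ is identically zero.
\end{enumerate}
\end{lem}
\begin{proof}
Among the semialgebraic subsets of $Y$ that contain infinitely many $z_i$, choose one of minimal dimension. By (S1), we may take it to be a Nash manifold $Z_0$. Consider the set of those $z\in Z_0$ at which no tangent vector of $Z_0$ makes two vertices slide. It is semialgebraic, and by (S3) and Lemma~\ref{LemCurve} its closure does not contain $0$. So it contains only finitely many $z_i$.

Hence there are $j<j'$ and a semialgebraic set $Z_1\subset Z_0$, containing infinitely many $z_i$, at each point of which some tangent vector of $Z_0$ makes $j$ and $j'$ slide. Select such a vector $X(z)$ semialgebraically. Partition $Z_1$ into connected Nash manifolds on which $X$ is Nash, and let $Z$ be a part that contains infinitely many $z_i$. By minimality, $Z$ is open in $Z_0$, so $X$ is tangent to $Z$. Also by minimality, the zero set of a function as in (ii) has interior points in $Z$. The function is analytic and $Z$ is connected, so (ii) follows.
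\end{proof}

We now define the perturbations. Fix $z\in Z$, and let dots and the functions $\varphi_r$ refer to the velocity $X(z)$. Write $A=A(z)=(x_j,y_j)$ and $B=B(z)=(x_{j'},y_{j'})$. Put
\[
\tau_A=\frac{\dot y_j}{\dot x_j},\quad t_A(x)=y_j+\tau_A(x-x_j),\quad\kappa_A=\frac1{\tau_A-m_j}+\frac1{m_{j+1}-\tau_A},\quad c_A=\frac{\dot x_j}{\kappa_A}.
\]
Define $t_B$, $\kappa_B$ and $c_B$ in the same way with $j'$. By \eqref{Slide}, the numbers $\kappa_A,\kappa_B,c_A,c_B$ are positive. Let $\sigma\mapsto z(\sigma)$ be the integral curve of $X$ with $z(0)=z$, and let $\ell_r^\sigma$ be the affine functions of $z(\sigma)$. For small $\theta=(\sigma,a,b)\in\R^3$, define on $[x_0,x_k]$
\[
u_{z,\theta}=\max\big\{\ell_1,\dots,\ell_j,\ \ell^\sigma_{j+1},\dots,\ell^\sigma_{j'},\ \ell_{j'+1},\dots,\ell_k,\ t_A+c_Aa,\ t_B+c_Bb\big\}.
\]
Thus the edges between $A$ and $B$ move along the family, and the two corners may be cut off. The function $u_{z,\theta}$ is convex and piecewise affine. It equals $u_z$ for $\theta=0$, and it agrees with $u_z$ near $x_0$ and $x_k$. Put
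\begin{align*}
\Delta_z(\theta)q&=\int_{x_0}^{x_k}\big(Q(x,u_{z,\theta}(x))-Q(x,u_z(x))\big)\,dx,\\
w_q(z)&=\sum_{r=j+1}^{j'}\int_{x_{r-1}}^{x_r}q(x,\ell_r(x))\,\varphi_r(x)\,dx.
\end{align*}
Since $w_q(z)$ is a polynomial in $z$ and $X(z)$, it is a Nash function on $Z$. For $d\in\N_0$ let
\[
G_d(\sigma,a)=\int_0^{\max\{a,-\sigma\}}(\sigma+\zeta)\,\zeta^d\,d\zeta.
\]
This function is continuous and positively homogeneous of degree $d+2$. The following expansion is proved in the Appendix.

\begin{lem}\label{LemExp}
Let $z\in Z$ and $q\in\Pi_N$.
\begin{enumerate}[(i)]
\item We have $\Delta_z(\theta)q=w_q(z)\sigma+O(|\theta|^2)$.
\item Let $d\in\N_0$. Assume that $w_q=0$ on $Z$ and that all derivatives of $q$ of order less than $d$ vanish at $A(z')$ and $B(z')$ for all $z'\in Z$. Then the Taylor polynomial of degree $d$ of $q$ at $A$ is $\gamma_A(y-t_A(x))^d$, where $\gamma_A=\partial_y^dq(A)/d!$. The same holds at $B$, and
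\[
\Delta_z(\theta)q=\gamma_A\kappa_Ac_A^{d+2}\,G_d(\sigma,a)+\gamma_B\kappa_Bc_B^{d+2}\,G_d(-\sigma,b)+O(|\theta|^{d+3}).
\]
\end{enumerate}
\end{lem}

\begin{prop}\label{PropLong}
Let $K$ be stationary for a nonzero $p\in\Pi_N$, and assume that $K$ has infinitely many pairwise disjoint chains of $7N$ edges. Then $K$ is a limit of convex polygons $L$ with $\mu^N(L)=\mu^N(K)$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{LemSum} to $\Delta_i:=\Delta_{z_i}$ and $P:=\Pi_N$. Let $F_1=\lin\{\sigma\}$ and $F_{d+2}=\lin\{G_d(\sigma,a),G_d(-\sigma,b)\}$ for $0\leq d\leq N$. A nonzero element of $F$ has the form
\[
\lambda\sigma+\int_0^{\max\{a,-\sigma\}}(\zeta+\sigma)R_A(\zeta)\,d\zeta+\int_0^{\max\{b,\sigma\}}(\zeta-\sigma)R_B(\zeta)\,d\zeta,
\]
where $\lambda\in\R$ and the polynomials $R_A,R_B$ are not all zero. If $\lambda\neq0$, it takes both signs for $a=b=0$ and small $\sigma$. Let $\lambda=0$ and $R_A\neq0$. At $\theta=(0,t,0)$ and $\theta=(-t,0,0)$ with $t>0$, its values are $\int_0^t\zeta R_A\,d\zeta$ and $\int_0^t(\zeta-t)R_A\,d\zeta$. These have opposite signs for small $t$. The case $R_B\neq0$ is symmetric.

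Put $U_0=\Pi_N$ and $U_1=\{q:w_q=0\text{ on }Z\}$. For $0\leq d\leq N$, let $U_{d+2}$ consist of those $q\in U_1$ whose derivatives of order at most $d$ vanish at $A(z)$ and $B(z)$ for all $z\in Z$. Then $U_{N+2}=\{0\}$. Let $P_\nu$ be a complement of $U_\nu$ in $U_{\nu-1}$ for $1\leq\nu\leq N+2$. Lemma~\ref{LemExp} provides the maps $S_i:P_\nu\to F_\nu$.

If $q\in P_1$ is nonzero, then $w_q$ is not identically zero on $Z$. If $q\in P_{d+2}$ is nonzero, then by Lemma~\ref{LemExp}(ii) one of the Nash functions $\gamma_A,\gamma_B$ is not identically zero on $Z$. In both cases, Lemma~\ref{LemField}(ii) shows that $S_iq=0$ for only finitely many $i$. So Lemma~\ref{LemSum} applies and yields a finite set $I$.

Fix a small neighbourhood $O$ of $0\in\R^3$. Let $K'$ be a polygon inscribed in $K$ that is close to $K$ and contains the chains $z_i$, $i\in I$, in its boundary. Replace each of these chains by the graph of $u_{z_i,\theta_i}$ with $\theta_i\in O$. The result is a convex polygon $L$ with
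\[
\mu^N(L)=\mu^N(K')-\sum_{i\in I}\Delta_i(\theta_i).
\]
The sums on the right fill a neighbourhood of $0$ that does not depend on $K'$. If $K'$ is close enough to $K$, we can therefore achieve $\mu^N(L)=\mu^N(K)$. Since $O$ can be arbitrarily small, $L$ is as close to $K$ as we wish.
\end{proof}

\subsection{Short chains of edges}

It remains to treat bodies in which the edges come in short groups. We need a variant of the genericity in Lemma~\ref{LemField}(ii) that covers the whole sequence of groups and not only a subsequence.

\begin{lem}\label{LemCover}
Let $(z_i)$ be a sequence of distinct points in a semialgebraic set $Y$. There are finitely many disjoint connected Nash manifolds $Z\subset Y$ that together contain all but finitely many $z_i$ and have the following property. Each $Z$ contains infinitely many $z_i$, and no semialgebraic subset of $Z$ of smaller dimension contains all but finitely many of these.
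\end{lem}
\begin{proof}
We use induction on $\dim Y$. Partition $Y$ by (S1), and discard the parts that contain only finitely many $z_i$. If a remaining part violates the last condition, replace it by a subset of smaller dimension that witnesses this, and apply the induction hypothesis to that subset.
\end{proof}

\begin{prop}\label{PropShort}
Let $K$ be stationary for a nonzero $p\in\Pi_N$, and assume that $K$ does not have infinitely many pairwise disjoint chains of $7N$ edges. Then $K$ is a limit of convex bodies $L$ with $\mu^N(L)=\mu^N(K)$ whose boundaries consist of finitely many segments and finitely many arcs of $\{p=0\}$.
\end{prop}
\begin{proof}
If $K$ has finitely many edges, we can take $L=K$ by Lemma~\ref{LemEdges}(i). So let $K$ have infinitely many edges. We call a maximal sequence of consecutive edges a \emph{run}. By assumption, every run is finite, and all but finitely many runs have fewer than $7N$ edges. Distinct runs are disjoint. The two ends of a run are nonisolated extreme points, so they lie in $\{p=0\}$.

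\emph{Step 1: The runs accumulate at only finitely many points.} Such a point $\xi$ lies in $\{p=0\}$, and each of its neighbourhoods contains infinitely many runs. By Lemma~\ref{LemEdges}(ii), the first edge of all but finitely many runs contains three distinct zeros of $p$ and is not contained in $\{p=0\}$. Outside a finite set, however, $\{p=0\}$ is locally a segment or an arc of nonvanishing curvature. A line that meets such a short arc in three points contains it. So $\xi$ belongs to this finite set.

It now suffices to modify $K$ in an arbitrarily small one-sided neighbourhood of each accumulation point, keeping the point, its one-sided tangent and the moments fixed. We use adapted coordinates and take $\delta$ so small that the runs in $(0,\delta)$ have fewer than $7N$ edges and accumulate only at $0$. Between two successive runs lies a nondegenerate arc without edges. By Lemma~\ref{LemEdges}(i), it lies on one branch of $p$. After decreasing $\delta$, every branch $\beta$ that occurs here occurs infinitely often. It is then strictly convex and satisfies $\beta(0+)=\beta'(0+)=0$.

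\emph{Step 2: The contribution of a run.} The \emph{type} of a run consists of the number $k$ of its edges and the branches $\beta_-$ and $\beta_+$ on its left and right. The vertices $(x_r,y_r)$ and the slopes $m_r$ of a run form a point $z$ of the semialgebraic set of chains that satisfy $0<x_0<\dots<x_k<\delta$ and
\[
y_0=\beta_-(x_0),\qquad y_k=\beta_+(x_k),\qquad\beta_-'(x_0)\leq m_1<\dots<m_k\leq\beta_+'(x_k).
\]
Let $Y$ be the disjoint union of these sets over the finitely many types, and let $z_1,z_2,\ldots\in Y$ be the runs in order from right to left. For $z\in Y$, let $u_z$ be the piecewise affine function of the chain and define $H(z)\in\Pi_N^*$ by
\[
H(z)q=\int_0^{x_0}Q(x,\beta_-(x))\,dx+\int_{x_0}^{x_k}Q(x,u_z(x))\,dx-\int_0^{x_k}Q(x,\beta_+(x))\,dx.
\]
The map $H$ is analytic, its differential is semialgebraic, and $H(z_i)\to0$.

Two operations are available. First, we can replace the run $z_i$ by a nearby $z\in Y$ of the same type, lengthening or shortening the adjacent arcs. This preserves convexity and changes $\int Q(x,u)\,dx$ by $(H(z)-H(z_i))q$. Second, let $x^*$ be an interior point of an arc on a branch $\beta$. Telescoping gives
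\begin{equation}\label{Telescope}
\int_0^{x^*}\big(Q(x,u(x))-Q(x,\beta(x))\big)\,dx=\sum_{z_i\text{ left of }x^*}H(z_i)q.
\end{equation}
We can replace $u$ by $\beta$ on $[0,x^*]$. This preserves convexity and the tangent at $0$, and it removes all but finitely many runs.

\emph{Step 3: The first operation compensates the second.} Apply Lemma~\ref{LemCover}. For large $i$, let $Z(i)$ be the manifold that contains $z_i$. The spaces
\[
\lin\{dH(z_i)v:\ i\geq i_0,\ v\in T_{z_i}Z(i)\}\subset\Pi_N^*
\]
decrease with $i_0$, so they are equal to one space $\cW$ for all large $i_0$. Let $q\in\Pi_N$ be annihilated by $\cW$, and let $Z$ be one of the manifolds. The critical set of the function $H(\cdot)q$ on $Z$ is semialgebraic and contains all but finitely many of the $z_i$ in $Z$. By Lemma~\ref{LemCover} and (S1), it has interior points. So the analytic function $H(\cdot)q$ is constant on $Z$, and the constant is $0$ because $H(z_i)\to0$. This shows that $H$ maps every $Z$ into $\cW$.

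Choose a finite set $I$ of large indices for which the vectors $dH(z_i)v$, $i\in I$, span $\cW$. Then $(z_i')_{i\in I}\mapsto\sum_{i\in I}(H(z_i')-H(z_i))$ is a map from $\prod_{i\in I}Z(i)$ to $\cW$ that is a submersion at $(z_i)_{i\in I}$. Hence small operations of the first kind on these runs produce every sufficiently small element of $\cW$. For small $x^*$, the functional in \eqref{Telescope} lies in $\cW$, and it tends to $0$ with $x^*$. So we can carry out the second operation and then restore all moments up to order $N$ by the first.
\end{proof}

\subsection{Consequences for convex bodies}

\begin{thm}\label{ThmRepr}
Let $K\in\cK^2$, $N\in\N$ and $\varepsilon>0$. There is a convex body $L$ with $\dH(K,L)\leq\varepsilon$ and
\[
\mu_\alpha(L)=\mu_\alpha(K),\qquad|\alpha|\leq N,
\]
whose boundary consists of finitely many segments and finitely many arcs of one algebraic curve of degree at most $N$. In particular, $L$ is semialgebraic.
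\end{thm}
\begin{proof}
We may assume that $0\in\intr K$. If $K$ is not stationary for any nonzero $p\in\Pi_N$, use Lemma~\ref{LemAlt}. Otherwise, use Proposition~\ref{PropLong} or Proposition~\ref{PropShort}.
\end{proof}

\begin{thm}\label{ThmPlane}
A convex body $K\in\cK^2$ is finitely determined if and only if it is semialgebraic. If $K$ is determined by its moments up to order $N$, then $\partial K$ consists of finitely many segments and finitely many arcs of one algebraic curve of degree at most $N$.
\end{thm}
\begin{proof}
If $K$ is determined by its moments up to order $N$, then the body $L$ in Theorem~\ref{ThmRepr} equals $K$. The converse is Proposition~\ref{PropSuff}.
\end{proof}

\begin{exmp}
Neither the arcs nor the segments can be omitted in Theorem~\ref{ThmRepr}, since discs and triangles are finitely determined. A triangle in the interior of a compact set $C$ is not of the form $C\cap\{p\geq0\}$. Indeed, a polynomial that changes sign across a side also changes sign across the prolongation of this side. So the condition in \citet[Corollary 3.2]{KS} is not necessary, and Theorem~\ref{ThmPlane} gives the condition that takes its place.
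\end{exmp}

\begin{rem}\label{RemOpt}
Consider any optimization problem over $\cK^2$ in which the objective and the constraints depend on only finitely many moments. By Theorem~\ref{ThmRepr}, if the problem has a solution, then it has a semialgebraic solution, and every strict local solution is semialgebraic. No regularity of the objective is needed. The proof gives no bound on the number of segments, and we do not know whether there is a bound that depends only on $N$.
\end{rem}

\section{A counterexample in higher dimensions}\label{SecCounter}

In this section, we construct a convex body in $\R^3$ that is a strict local minimizer of $L\mapsto\int_Lp\,dx$ for a polynomial $p$ and is not semialgebraic. Its lateral surface is ruled, and $p$ is orthogonal to the affine functions on each ruling with respect to a suitable weight. Conditions of this kind describe the bunching regions in the work of \cite{RC} on variational problems for convex functions.

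\subsection{Construction}

We write points of $\R^3$ as $(x,z)$ with $x\in\R^2$, and we put $e=(\cos\vartheta,\sin\vartheta)$ and $e^\perp=(-\sin\vartheta,\cos\vartheta)$. Primes denote derivatives with respect to $\vartheta$. Let
\begin{gather*}
W(x)=\frac{2+x_1^2-x_2^2}{100},\qquad f_\varepsilon(x,z)=\|x\|^2-1-(5z^2-1)W(x)+\varepsilon z,\\
p_\varepsilon(x,z)=(1-z^2)f_\varepsilon(x,z).
\end{gather*}
We also need the positive functions
\[
w(\vartheta)=\frac{2+\cos2\vartheta}{100},\qquad V(\vartheta)=\frac74-\frac{2+3\cos2\vartheta}{100}.
\]

\begin{lem}\label{LemODE}
For small $|\varepsilon|$ there are $2\pi$-periodic functions $m,v:\R\to\R^2$ and $\kappa:\R\to\R$, analytic in $(\vartheta,\varepsilon)$, such that $m$ is a positive multiple of $e$, $(m,v,\kappa)=(e,0,0)$ for $\varepsilon=0$, and
\begin{equation}\label{Ruling}
v'=\kappa m',\qquad\int_{-1}^1p_\varepsilon(m+zv,z)(1+\kappa z)z^j\,dz=0\quad\text{for }j=0,1.
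\end{equation}
The function $\alpha:=\partial_\varepsilon\langle v,e\rangle|_{\varepsilon=0}$ is the unique $2\pi$-periodic solution of
\begin{equation}\label{Linear}
(w\alpha')'-V\alpha=\frac78.
\end{equation}
\end{lem}
\begin{proof}
For $m,v\in\R^2$ let $M_j=\int_{-1}^1p_\varepsilon(m+zv,z)z^j\,dz$. The integrals of $(1-z^2)(5z^2-1)$ against $1$ and $z^2$ over $[-1,1]$ are $0$ and $32/105$. Hence, for $v=0$ and $\varepsilon=0$,
\[
M_0=\frac43(\|m\|^2-1),\qquad M_1=0,\qquad M_2=\frac4{15}(\|m\|^2-1)-\frac{32}{105}W(m).
\]
Near $\|m\|=1$, $v=0$, $\varepsilon=0$, the two integral conditions are equivalent to $\kappa=-M_1/M_2$ and $M_0-M_1^2/M_2=0$. Put $m=re$. By the implicit function theorem, they determine $r$ and $\kappa$ as analytic functions of $(\vartheta,v,\varepsilon)$, with $r=1$ and $\kappa=0$ at $(v,\varepsilon)=(0,0)$. The equation $v'=\kappa m'$ becomes
\[
v'=\kappa\big(re^\perp+(\partial_\vartheta r+\langle\nabla_vr,v'\rangle)e\big).
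\]
As $\kappa$ is small, it can be solved for $v'$. We obtain an analytic differential equation that is periodic in $\vartheta$ and has the solution $v=0$ for $\varepsilon=0$.

To first order in $(v,\varepsilon)$, we have $M_1=\frac4{15}(2\langle e,v\rangle+\varepsilon)-\frac{32}{105}\langle\nabla W(e),v\rangle$. So the linearized equation is
\[
v'=\frac1w\Big(\frac78\big(2\langle e,v\rangle+\varepsilon\big)-\langle\nabla W(e),v\rangle\Big)e^\perp.
\]
Write $v=ae+\tilde ae^\perp$. The $e$-component of the equation gives $\tilde a=a'$. Since $\langle\nabla W(e),v\rangle=\frac{2\cos2\vartheta}{100}a+w'\tilde a$, the $e^\perp$-component gives $(wa')'-Va=\frac78\varepsilon$. For $\varepsilon=0$ this equation has no nonzero periodic solution, as one sees by multiplying by $a$ and integrating. The implicit function theorem, applied to the period map, now yields the periodic solution $v$. Differentiation with respect to $\varepsilon$ gives \eqref{Linear}.
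\end{proof}

For small $|\varepsilon|$, the curves $m\pm v$ are close to the unit circle in $C^2$. So they are convex and have positive curvature. Their tangent vectors $(1\pm\kappa)m'$ are parallel. Let $K_\varepsilon$ be the convex hull of the two curves $(m-v,-1)$ and $(m+v,1)$. Its boundary consists of two faces in the planes $z=\pm1$ and the lateral surface
\[
\xi(\vartheta,z)=(m(\vartheta)+zv(\vartheta),z),\qquad|z|\leq1.
\]
The body $K_0$ is a circular cylinder.

\subsection{Finite determination}

\begin{prop}\label{PropMin}
For small $|\varepsilon|$, we have $\int_Lp_\varepsilon>\int_{K_\varepsilon}p_\varepsilon$ for all convex bodies $L\neq K_\varepsilon$ that are sufficiently close to $K_\varepsilon$. In particular, $K_\varepsilon$ is finitely determined.
\end{prop}
\begin{proof}
Write $K=K_\varepsilon$, $p=p_\varepsilon$ and $f=f_\varepsilon$, and let $D=x_1\partial_{x_1}+x_2\partial_{x_2}+z\partial_z$. The following properties hold for $\varepsilon=0$, and they persist for small $|\varepsilon|$.
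\begin{enumerate}[(a)]
\item On the two faces, $f<0$.
\item Along each ruling, $f$ has exactly two zeros. They are simple and interior, and $f$ is positive between them.
\item On the lateral surface, $4p+Dp>0$.
\end{enumerate}
For $\varepsilon=0$, properties (a) and (b) are clear. For (c), we compute for $\|x\|=1$
\[
4p_0+Dp_0=8W+(1-z^2)\big(2-(4W+DW)(5z^2-1)-(20z^2+8)W\big).
\]
This is positive, because $0.01\leq W\leq0.03$ and $|DW|\leq0.02$.

Let $L$ be close to $K$. By (a), $p$ is positive on $L\cap\{|z|>1\}$. So intersecting $L$ with the slab $\{|z|\leq1\}$ strictly decreases the integral unless $L$ lies in the slab. We may therefore assume that it does. We use \eqref{Radial} with $\Phi=\Phi_p$ and note that $g_L$ is uniformly close to $1$ on $\partial K$.

On the two faces we have $g_L\geq1$, and by (a), $p$ is negative just inside the slab. Hence $\Phi(\xi,g_L(\xi))\geq\Phi(\xi,1)$ there, with equality only if $g_L(\xi)=1$.

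On the lateral surface, $\partial_t^2\Phi(\xi,t)=t^{-5}(4p+Dp)(\xi/t)$ is positive for $t$ near $1$, by (c). Hence
\[
\Phi(\xi,g_L(\xi))\geq\Phi(\xi,1)-p(\xi)(g_L(\xi)-1),
\]
again with equality only if $g_L(\xi)=1$. By \eqref{Ruling}, on this surface
\[
d\omega_K=|\det(\xi,\partial_\vartheta\xi,\partial_z\xi)|\,d\vartheta\,dz=|\det(m,m')|\,(1+\kappa z)\,d\vartheta\,dz.
\]
Fix $\vartheta$. The function $h(z)=g_L(\xi(\vartheta,z))-1$ is convex. Let $\lambda$ be the affine function that agrees with $h$ at the two zeros in (b). Then $p\,(h-\lambda)\leq0$ along the ruling, and \eqref{Ruling} gives
\[
-\int_{-1}^1p\,h\,(1+\kappa z)\,dz=-\int_{-1}^1p\,(h-\lambda)(1+\kappa z)\,dz\geq0.
\]
Integration over $\partial K$ yields $\int_Lp\geq\int_Kp$, with equality only if $g_L=1$ on $\partial K$. The last assertion follows from Lemma~\ref{LemLocal}.
\end{proof}

\subsection{Transcendence}

\begin{lem}\label{LemTrans}
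The periodic solution $\alpha$ of \eqref{Linear} satisfies no equation $R(\cos\vartheta,\alpha(\vartheta))=0$ with a nonzero polynomial $R$.
\end{lem}
\begin{proof}
Assume that it does, so that $\alpha$ is an algebraic function of $e^{i\vartheta}$. The complex zeros of $w$ are simple and lie on two lines $\operatorname{Im}\vartheta=\pm\eta$ with $\eta>0$. By \eqref{Linear}, $\alpha$ extends holomorphically to the strip between these lines.

At a zero $\vartheta_0$ of $w$, this extension has a convergent Puiseux expansion. Suppose that the expansion contains a term $c(\vartheta-\vartheta_0)^s$ with $c\neq0$ and $s\notin\N_0$, and take the smallest such $s$. Then $(w\alpha')'$ contains the term $w'(\vartheta_0)s^2c\,(\vartheta-\vartheta_0)^{s-1}$, and no other term in \eqref{Linear} has this exponent. This is impossible, so $\alpha$ is holomorphic at $\vartheta_0$.

The equation has no further singular points. Hence $\alpha$ extends to an entire periodic function. Being algebraic in $e^{i\vartheta}$, it is a trigonometric polynomial. It is nonzero, and by uniqueness it has period $\pi$. So its degree $d$ is even. Let $a_d\neq0$ be the coefficient of $e^{id\vartheta}$ in $\alpha$. The coefficient of $e^{i(d+2)\vartheta}$ on the left of \eqref{Linear} is
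\[
\frac{3-d(d+2)}{200}\,a_d.
\]
This is nonzero for even $d$, which is a contradiction.
\end{proof}

\begin{thm}\label{ThmCounter}
For every $n\geq3$ there is a finitely determined convex body in $\R^n$ that is not semialgebraic. For large $N$, no semialgebraic convex body has the same moments up to order $N$ as this body.
\end{thm}
\begin{proof}
It suffices to prove the first statement. Let $n=3$. The function $a_\varepsilon(\vartheta)=\langle v,e\rangle/\varepsilon$ extends analytically to $\varepsilon=0$, with $a_0=\alpha$. For $d\in\N$, let $\Gamma_d(\varepsilon)$ be the Gram determinant in $L^2([0,2\pi])$ of the functions $(\cos\vartheta)^ja_\varepsilon^k$, $0\leq j,k\leq d$. It is analytic in $\varepsilon$, and $\Gamma_d(0)\neq0$ by Lemma~\ref{LemTrans}. So we can choose a small $\varepsilon\neq0$ with $\Gamma_d(\varepsilon)\neq0$ for all $d$.

The point $m$ is the boundary point in direction $e$ of the section of $K_\varepsilon$ at $z=0$. The point $m+v$ is the boundary point of the upper face that has the same outer normal. If $K_\varepsilon$ were semialgebraic, then $v$ would therefore be a semialgebraic function of $e$. The curve $(\cos\vartheta,a_\varepsilon(\vartheta))$ would then lie in an algebraic curve, and some $\Gamma_d(\varepsilon)$ would vanish. So $K_\varepsilon$ is not semialgebraic. It is finitely determined by Proposition~\ref{PropMin}.

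For $n>3$, it is enough to show that if $K\in\cK^n$ is determined by its moments up to order $N\geq4$, then so is $K\times[0,1]$. Let $L\in\cK^{n+1}$ have the same moments up to order $N$. Let $L_t$ be its section at height $t$, let $s(t)$ be the volume of $L_t$, and let $s_0$ be the volume of $K$. By the Brunn--Minkowski inequality, $\{t\in[0,1]:s(t)\geq s_0\}$ is an interval $[a,b]$. If this set is empty, put $a=b=0$. The product
\[
t(t-a)(t-b)(t-1)\big(s(t)-s_0\mathbf{1}_{[0,1]}(t)\big)
\]
is nonnegative and has integral zero. Hence $s=s_0\mathbf{1}_{[0,1]}$. The equality case of the Brunn--Minkowski inequality gives $L_t=L_0+ty$ for some $y\in\R^n$ and all $t\in[0,1]$. Comparing the integrals of $(t-\frac12)x_j$ over $L$ and over $K\times[0,1]$, we find $y=0$. So $L=L_0\times[0,1]$ with $\mu^N(L_0)=\mu^N(K)$, and hence $L_0=K$.
\end{proof}

\begin{rem}
Theorem~\ref{ThmCounter} shows that Theorems~\ref{ThmRepr} and \ref{ThmPlane} do not extend to any dimension $n\geq3$, and that strict convexity cannot be dropped in Theorem~\ref{ThmStrict}. By Proposition~\ref{PropMin}, the statement on strict local solutions in Remark~\ref{RemOpt} fails in $\R^3$ even for the integral of a single polynomial. We leave open the description of all finitely determined convex bodies for $n\geq3$. By Lemmas~\ref{LemAlt} and \ref{LemStrict}, the boundary of such a body is covered by an algebraic hypersurface together with the segments that the boundary contains.
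\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{LemExp}]
All constants may depend on $z$ and $q$. We write $A(s)=A(z(s))$ and $x_j(s)$ for the vertex $j$ of $z(s)$ and its first coordinate, and similarly for $j'$.

Let $R=C|\theta|$ with a large constant $C$. By \eqref{Slide}, for small $\theta$ the function $u_{z,\theta}$ equals $u_z$ outside $[x_j-R,x_{j'}+R]$, and it equals $u_{z(\sigma)}$ on $[x_j+R,x_{j'}-R]$. On $[x_j-R,x_j+R]$ it equals $\max\{\ell_j,\ell_{j+1}^\sigma,t_A+c_Aa\}$, and the analogous statement holds at $B$. Furthermore,
\[
\frac{d}{ds}\int_{x_j(s)}^{x_{j'}(s)}Q(x,u_{z(s)}(x))\,dx=w_q(z(s))+Q(B(s))\dot x_{j'}(s)-Q(A(s))\dot x_j(s).
\]
Integrating from $0$ to $\sigma$, we obtain
\begin{equation}\label{Split}
\Delta_z(\theta)q=\int_0^\sigma w_q(z(s))\,ds+E_A+E_B.
\end{equation}
Here
\begin{align*}
E_A={}&\int_{x_j-R}^{x_j+R}Q(x,u_{z,\theta}(x))\,dx-\int_{x_j-R}^{x_j}Q(x,\ell_j(x))\,dx\\
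&-\int_0^\sigma Q(A(s))\dot x_j(s)\,ds-\int_{x_j(\sigma)}^{x_j+R}Q(x,\ell_{j+1}^\sigma(x))\,dx,
\end{align*}
and $E_B$ is the corresponding expression at $B$. The term $E_A$ is the integral of $Q\,dx$ along a closed curve. So it does not change if a function of $x$ is added to $Q$, and in $E_A$ we may take $Q(x,y)=\int_{t_A(x)}^yq(x,t)\,dt$.

Assume that the derivatives of $q$ of order less than $d$ vanish at $A(s)$ for all small $s$. For $d=0$ this is no restriction. If $d\geq1$, differentiation with respect to $s$ shows that the homogeneous Taylor term of degree $d$ of $q$ at $A$ has derivative zero in the direction $(\dot x_j,\dot y_j)$. So, for every $d\geq0$, this term is $\gamma_A\zeta^d$, where we use the coordinates $\xi=x-x_j$ and $\zeta=y-t_A(x)$. Within distance $O(|\theta|)$ of $A$, it follows that
\[
Q=\frac{\gamma_A}{d+1}\,\zeta^{d+1}+O(|\theta|^{d+2}).
\]

Put $\alpha_-=\tau_A-m_j$, $\alpha_+=m_{j+1}-\tau_A$ and $g=\dot x_j\sigma=\kappa_Ac_A\sigma$. In the new coordinates, $\ell_j$ is given by $\zeta=-\alpha_-\xi$, and $\ell_{j+1}^\sigma$ is given by $\zeta=\alpha_+(\xi-g)+O(|\theta|^2)$. Moreover, $x_j(\sigma)=x_j+g+O(|\theta|^2)$, and $\zeta=O(|\theta|^2)$ at the points $A(s)$. Up to an error $O(|\theta|^{d+3})$, the term $E_A$ is therefore $\gamma_A/(d+1)$ times
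\[
\int_{-R}^R\max\{-\alpha_-\xi,\ \alpha_+(\xi-g),\ c_Aa\}^{d+1}d\xi-\int_{-R}^0(-\alpha_-\xi)^{d+1}d\xi-\int_g^R(\alpha_+(\xi-g))^{d+1}d\xi.
\]
The two oblique lines meet at height $-g/\kappa_A=-c_A\sigma$. So the maximum in the first integral has the smallest value $h=c_A\max\{a,-\sigma\}$, which it takes on an interval of length $g+\kappa_Ah$. Using $\zeta$ as the variable on the oblique parts, we find that the displayed expression equals
\[
(g+\kappa_Ah)h^{d+1}-\frac{\kappa_A}{d+2}h^{d+2}=(d+1)\int_0^h(g+\kappa_A\zeta)\zeta^d\,d\zeta=(d+1)\,\kappa_Ac_A^{d+2}G_d(\sigma,a).
\]
Hence $E_A=\gamma_A\kappa_Ac_A^{d+2}G_d(\sigma,a)+O(|\theta|^{d+3})$.

At $B$, the left one of the two edges moves and the right one is fixed. So $g$ is replaced by $-\dot x_{j'}\sigma$, and $E_B=\gamma_B\kappa_Bc_B^{d+2}G_d(-\sigma,b)+O(|\theta|^{d+3})$. Part (i) now follows from \eqref{Split} with $d=0$. Under the assumptions of (ii), the integral in \eqref{Split} vanishes, and (ii) follows.
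\end{proof}

\end{document}
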